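\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cM}{\overline{\mathcal M}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\bE}{\overline{E}}
\newcommand{\rank}{\mathrm{rk}\,}
\newcommand{\ndeg}{\overline{\deg}\,}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\IQe}{\mathrm{IQ}_e(V)}
\newcommand{\IQeo}{\mathrm{IQ}^\circ_e(V)}
\newcommand{\bIQeo}{\overline{\mathrm{IQ}^\circ_e(V)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
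\newtheorem{remark}[theorem]{Remark}

\title[Optimal bounds for isotropic Quot schemes]{Optimal degree bounds for isotropic Quot schemes of orthogonal bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14H60; 14M17}
\keywords{Orthogonal bundle, isotropic Quot scheme, Clifford's theorem}

\begin{document}

\begin{abstract}
Let $V$ be an orthogonal bundle over a curve of genus $g\ge2$, and let $\IQeo$ be the space of its maximal rank isotropic subbundles of degree $e$. Cheong, Choe and Hitching determined the components of $\IQeo$ for $e\ll0$. We show that in rank $2n\ge6$ their description holds whenever $e\le n(\mu_{\min}(V)-g-1)+2$, and that $\IQeo$ is then a normal local complete intersection. There is a corresponding bound in odd rank. For semistable bundles these bounds are optimal in every genus and every rank at least seven. We also describe the closure of $\IQeo$ in the Quot scheme, in both even and odd rank, beyond a second explicit bound. This one is quadratic in the rank and is again optimal for semistable bundles.
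\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective curve $C$ of genus $g\ge2$. Popa and Roth \cite{PR} proved that the subsheaves of given rank and sufficiently negative degree in a vector bundle over $C$ form an irreducible scheme of the expected dimension. Analogous asymptotic statements were obtained by Holla \cite{Ho} for parabolic reductions of principal bundles, and by Cheong, Choe and Hitching for symplectic \cite{CCH1} and orthogonal \cite{CCH2} bundles. In this article we determine how negative the degree has to be in the orthogonal case.

Let $L$ be a line bundle of degree $\ell$. Let $V$ be an \textsl{$L$-valued orthogonal bundle} of rank $r$, that is, a vector bundle with a nondegenerate symmetric form $V\otimes V\to L$. If $r=2n$ we always assume $\det V\cong L^n$, since otherwise $V$ has no isotropic subbundle of rank $n$ \cite[Lemma 2.5]{CCH2}. The \textsl{isotropic Quot scheme} $\IQe$ parameterizes the isotropic subsheaves of rank $\lfloor r/2\rfloor$ and degree $e$. The subbundles form an open subscheme $\IQeo$, with closure $\bIQeo$. Put
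\[ I(n,\ell,e)\ :=\ -(n-1)e-\tbinom n2(g-1-\ell). \]
When $\ell$ is even, $\IQeo$ is empty unless $e$ is congruent modulo $2$ to the Stiefel--Whitney class $w(V)$ of \cite[\S\,2.3]{CCH2}. Our starting point is the following.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{CCH2}}]\label{Old}
There is an integer $e(V)$ with the following property. Suppose $e\le e(V)$, and $e\equiv w(V)\bmod 2$ if $\ell$ is even. Then $\bIQeo$ is generically smooth of the expected dimension. It is a disjoint union of two irreducible components if $r$ and $\ell$ are both even, and is irreducible otherwise.
\end{theorem}

The integer $e(V)$ is built from the degrees of auxiliary subbundles, obtained from a trivialization of $V$ over an open set, and is not estimated in \cite{CCH2}. We replace it by a bound which involves only the smallest Harder--Narasimhan slope $\mu_{\min}(V)$.

\begin{theorem}\label{Even}
Let $V$ have rank $2n\ge4$. Suppose that
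\begin{equation}\label{bound}
e\ \le\ n\left(\mu_{\min}(V)-g-1\right)+2,
\end{equation}
with strict inequality if $n=2$.
\begin{enumerate}
\item[(a)] If $\ell$ is even and $e\equiv w(V)\bmod2$, then $\bIQeo$ has exactly two connected components, and both are irreducible.
\item[(b)] If $\ell$ is odd, then $\bIQeo$ is nonempty and irreducible.
\item[(c)] In both cases $\IQeo$ is a normal local complete intersection of pure dimension $I(n,\ell,e)$. It is locally factorial if $e\le n(\mu_{\min}(V)-g-1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Odd}
Let $V$ have rank $2n+1\ge3$. Suppose that $e\equiv w(V)\bmod2$ and
\[ e+\tfrac\ell2\ \le\ (n+1)\left(\mu_{\min}(V)-g-1\right)+2, \]
with strict inequality if $n=1$. Then $\IQeo$ is a nonempty, irreducible and normal local complete intersection of dimension $I(n+1,\ell,e+\frac\ell2)$.
\end{theorem}

For the trivial bundle and $n\ge3$, Theorem \ref{Even} says that the morphisms of degree $p$ from $C$ to the spinor variety of $\mathrm{SO}_{2n}$ form a normal variety of the expected dimension once $2p\ge n(g+1)-2$. For elliptic curves, Perrin \cite{Pe} proved irreducibility and expected dimension when $p\ge n-1$; see also \cite[Proposition 3.8]{PP}. This is the value which our bound takes at $g=1$.

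Next we turn to the boundary of $\bIQeo$. The even rank case of the next definition is \cite[Definition 1.6]{CCH2}.

\begin{definition}
Let $E\in\IQe$, with saturation $\bE$. If $r$ is even, $E$ is \textsl{of type $\cT$} if $\bE/E$ has a filtration, possibly empty, with quotients of the form $\cO_x\otimes\cc^2$. If $r$ is odd, $E$ is \textsl{of type $\cT$} if $\bE/E$ has even length at every point.
\end{definition}

For $r$ even and $e\ll0$, the points of $\bIQeo$ are those of type $\cT$ by \cite[Theorem 1.7]{CCH2}. We make this effective and extend it to odd rank. Set
\[ a\ :=\ \mu_{\max}(V)-\tfrac\ell2\ =\ \tfrac\ell2-\mu_{\min}(V)\ \ge\ 0. \]

\begin{theorem}\label{Boundary}
Let $V$ have rank $r\ge3$, and put $n=\lceil r/2\rceil$. Every point of $\bIQeo$ is of type $\cT$. Conversely, every point of $\IQe$ of type $\cT$ lies in $\bIQeo$ provided that
\begin{equation}\label{bound2}
\left\lfloor\tfrac r2\right\rfloor\tfrac\ell2-e\ >\ n(n-1)g+n(2n-3)a.
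\end{equation}
\end{theorem}

Thus for a semistable bundle there are two thresholds, of sizes about $ng$ and $n^2g$. Both are attained.

\begin{theorem}\label{Sharp}
Let $L=\cO_C$.
\begin{enumerate}
\item[(a)] Let $C$ be hyperelliptic of any genus $g\ge2$, and $V=\cO_C^{\oplus r}$ with $r\ge7$. Then the conclusion of Theorem \ref{Old} is false for the smallest even $e$ which violates the bound of Theorem \ref{Even} or \ref{Odd}.
\item[(b)] Let $C$ be arbitrary, and $V=\cO_C^{\oplus r}$ with $r\ge3$. If the two sides of \eqref{bound2} are equal, then some point of type $\cT$ lies outside $\bIQeo$.
\item[(c)] For every $C$ and every $n\ge3$, there are bundles of rank $2n$ with arbitrarily large $a$ for which the conclusion of Theorem \ref{Old} is false at $e=n\mu_{\min}(V)$.
\end{enumerate}
\end{theorem}

By (c), the coefficient of $\mu_{\min}(V)$ in \eqref{bound} is also optimal. We do not claim that \eqref{bound} is the best bound for each individual bundle.

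The proof of Theorem \ref{Even} has two parts. First we bound the dimension of the locus of obstructed subbundles $E$. To do this we take a step $F$ of the Harder--Narasimhan filtration of $E$, enlarge it by a step of the filtration of $F^\perp/F$, and apply Clifford's theorem to the resulting flag. Then we deform $V$ and deduce irreducibility from Grothendieck's connectedness theorem. Between the two thresholds the nonsaturated part of the Quot scheme is too large for this argument. We therefore remember only $\det E\to\wedge^nV$, as in Drinfeld's compactification \cite{BG}.

The article is organized as follows. After preliminaries in \S\,\ref{Prelim}, we prove the dimension estimates in \S\,\ref{Obstructed}. In \S\,\ref{Limits} we find the limits of isotropic subbundles when $V$ is allowed to move. Theorem \ref{Even} is proven in \S\,\ref{EvenRank}, Theorems \ref{Odd} and \ref{Boundary} in \S\,\ref{OddRank}, and Theorem \ref{Sharp} in \S\,\ref{Examples}.

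\subsection*{Notation}
We write $x_+=\max\{x,0\}$. The \textsl{slopes} of a bundle are those of its Harder--Narasimhan quotients, each repeated according to its rank. We put $A^\vee=A^*\otimes L$ and $\ndeg A=\deg A-\frac\ell2\rank A$, so that $\ndeg A^\vee=-\ndeg A$. The \textsl{normalized slopes} of $A$ are its slopes minus $\ell/2$. Those of $V$ lie in $[-a,a]$.

\section{Isotropic subbundles and Clifford's theorem}\label{Prelim}

\subsection{The two families}
Let $V$ have rank $2n\ge4$. The bundle $\OG(V)\to C$ of maximal isotropic subspaces has two components. Fix one of them, $\OG(V)_\delta$, and let $X_d$ be the scheme of its sections $E$ with $\ndeg E=-d$. For $d=n\ell/2-e$, the scheme $\IQeo$ is the disjoint union of the schemes $X_d$ for the two values of $\delta$, and their closures in $\IQe$ are also disjoint.

We call $d$ \textsl{admissible} for $\delta$ if $d+\ndeg E\in2\mathbb Z$ for one, equivalently every, section $E$ of $\OG(V)_\delta$. By \cite[Theorem 2.13]{CCH2}, if $\ell$ is odd then $d$ is admissible for exactly one $\delta$. If $\ell$ is even and $e\equiv w(V)\bmod2$, it is admissible for both.

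The normal bundle of the section $E$ is $T_E=\wedge^2E^*\otimes L$, and
\[ v(d)\ :=\ \chi(T_E)\ =\ (n-1)d-\tbinom n2(g-1)\ =\ I(n,\ell,e). \]
We say that $E$ is \textsl{obstructed} if $h^1(T_E)\ne0$. The obstructed points form a closed subset $X_d^{\rm ob}$, away from which $X_d$ is smooth of dimension $v(d)$.

\subsection{Bounds on sections}
Define a convex function
\[ \psi(\mu)\ :=\ \max\{0,\ 1+\mu/2,\ \mu+1-g\}. \]

\begin{lemma}\label{Clifford}
Let $A$ be a bundle with slopes $\mu_1,\dots,\mu_p$. Then $h^0(A)\le\sum\psi(\mu_i)$. If all $\mu_i$ lie in $[-2a,2g]$, then $h^0(A)+h^1(A)\le p(g+1+2a)$.
\end{lemma}

\begin{proof}
For the first statement we may assume $A$ semistable of slope $\mu$. If $\mu<0$ then $h^0(A)=0$, and if $\mu>2g-2$ then $h^1(A)=0$. The remaining case is Clifford's theorem for semistable bundles \cite[Theorem 2.1]{BGN}. The second statement follows by Riemann--Roch, as $2\psi(\mu)-\mu+g-1\le g+1+2a$ on $[-2a,2g]$.
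\end{proof}

In characteristic zero, tensor products and exterior powers of semistable bundles are semistable. So the slopes of $A\otimes A'$ and of $\wedge^2A$ are the corresponding pairwise sums of slopes. Also, the Harder--Narasimhan filtration of an orthogonal bundle is self-dual. In particular, for $c\ge0$ the step $G$ with normalized slopes $>c$ is isotropic, and the normalized slopes of $G^\perp/G$ lie in $[-c,c]$ and are symmetric about zero.

\section{The dimension of the obstructed locus}\label{Obstructed}

In this section $V$ has rank $2n\ge4$. We put
\[ \kappa:=a+g+1,\qquad\epsilon:=a/\kappa. \]
In this notation, \eqref{bound} reads $d\ge n\kappa-2$.

\subsection{A flag attached to an obstructed subbundle}
Let $E\in X^{\rm ob}_{d'}$. Let $F\subseteq E$ be the step of the Harder--Narasimhan filtration with normalized slopes $\ge-g$. Write these normalized slopes as $y_1-g,\dots,y_m-g$, and put $q=\sum y_i$. Since $T_E$ has a slope $\le2g-2$, the two largest normalized slopes of $E$ have sum at least $2-2g$. Hence $m\ge1$ and
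\begin{equation}\label{q}
0\le y_i\le a+g,\qquad q\ge2,\qquad q>2\ \text{ if }m=1.
\end{equation}
The quotient $Q=E/F$ has normalized slopes $<-g$. Therefore $h^1(\wedge^2Q^*\otimes L)=0$ and
\[ S\ :=\ -\ndeg Q-(n-m)g\ =\ d'+q-ng\ \ge\ 0, \]
with $S=0$ if $m=n$.

The orthogonal bundle $F^\perp/F$ is an extension of $Q^\vee$ by $Q$. Let $W/F$ be the step of its Harder--Narasimhan filtration with normalized slopes $>a+2$, and call these $c_1,\dots,c_j$, where possibly $j=0$. Then $W\subset V$ is isotropic of rank $m+j$. We set $k=n-m-j$ and
\begin{gather*}
U:=m\kappa-q,\qquad Z:=\sum_{l=1}^j(c_l-a-1),\qquad\Lambda:=\sum_{i,l}(c_l-g-y_i)_+,\\
R:=2k(Z-j)+(j-1)Z+\epsilon(m+j-1)(U-Z).
\end{gather*}

\begin{lemma}\label{Constraints}\quad
\begin{enumerate}
\item[(a)] The normalized slopes of $W$ have the form $a+1-u$, where $1\le u\le\kappa$, and the sum of the numbers $u$ is $U-Z$. In particular $U-Z\ge m+j$.
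\item[(b)] We have $R\ge0$ and $R\ge\epsilon(j-1)U$.
\item[(c)] We have $\Lambda\le\sum_i(S-y_i)_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The normalized slopes of $W$ are at most $a$ because $W\subset V$. They are at least $-g$ because this holds for $F$ and $W/F$. The sum is computed from $\ndeg W=q-mg+\sum c_l$.

(b) If $j=0$ then $R=\epsilon(m-1)U\ge0$. If $j\ge1$, use $Z\ge j$, $U\ge Z$ and $Z+\epsilon(U-Z)\ge\epsilon U$.

(c) Let $G\subset F^\perp/F$ be a subbundle of rank $p$. The kernel of $G\to Q^\vee$ lies in $Q$, so has normalized degree $\le0$. If the image has rank $p'$, the cokernel has normalized degree at least $(n-m-p')g$. Hence $\ndeg G\le S+p'g\le S+pg$. Take for $G$ the step of the filtration with normalized slopes $>\max\{a+2,g+y_i\}$. If $G\neq0$, we get $\sum_l(c_l-g-y_i)_+\le S-py_i\le S-y_i$. If $G=0$, this sum is zero.
\end{proof}

Now define
\[ \beta(E):=h^0(\wedge^2W^*\otimes L)+h^0(W^*\otimes W^\perp/W)+h^0(F^*\otimes W/F)+\chi(\wedge^2Q^*\otimes L). \]
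Consider the scheme of triples of isotropic subbundles $W\supseteq F\subseteq E$. By deforming first $W$, then $F$ inside $W$, and then $E/F$ inside $F^\perp/F$, we see that its tangent space at our triple has dimension at most $\beta(E)$. Only finitely many ranks and degrees of $F$ and $W$ occur. It follows that \emph{for any $N$, the points $E\in X_{d'}^{\rm ob}$ with $\beta(E)\le N$ lie in a constructible set of dimension at most $N$}.

\begin{lemma}\label{Main}
We have
\[ 2\left(v(d')-\beta(E)\right)\ \ge\ 2m(d'-n\kappa+m)+(m+1)(q+ma)+R-\Lambda. \]
\end{lemma}

\begin{proof}
We apply Lemma \ref{Clifford} to the first three terms of $\beta(E)$, with $u$ as in Lemma \ref{Constraints} (a).

The slopes of $\wedge^2W^*\otimes L$ are $u+u'-2a-2\le2g$. There $\psi$ takes the value $\left(\frac{u+u'}2-a\right)_+\le(1-\epsilon)\frac{u+u'}2$. Thus
\begin{equation}\label{h1}
2h^0(\wedge^2W^*\otimes L)\ \le\ (1-\epsilon)(m+j-1)(U-Z).
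\end{equation}

For each $u$, the bundle $W^*\otimes W^\perp/W$ has $k$ pairs of slopes $b\pm c$, where $b=u-a-1\in[-a,g]$ and $0\le c\le a+2$. We claim that
\[ \psi(b+c)+\psi(b-c)\ \le\ \psi(b+a+2)+\psi(b-a-2)\ \le\ b+a+2\ =\ u+1. \]
Both inequalities follow from convexity, the second because it is an equality at $b=-a$ and at $b=a+2g-2\ge g$. Thus
\begin{equation}\label{h2}
h^0(W^*\otimes W^\perp/W)\ \le\ k(U-Z+m+j).
\end{equation}

The slopes of $F^*\otimes W/F$ are the positive numbers $c_l+g-y_i$, whose sum is $jU+mZ$. As $2\psi(\mu)=\mu+2+(\mu-2g)_+$ for $\mu\ge0$, we get
\begin{equation}\label{h3}
2h^0(F^*\otimes W/F)\ \le\ jU+mZ+2mj+\Lambda.
\end{equation}

By \eqref{h1}--\eqref{h3}, twice the sum of the three terms is at most
\[ (2n-m-1)U+2m(n-m)+\Lambda-R. \]
On the other hand $\ndeg Q=-(d'+q-mg)$, so Riemann--Roch gives
\[ v(d')-\chi(\wedge^2Q^*\otimes L)=md'-(n-m-1)q-mg+m(n-m)-\tbinom m2(g-1). \]
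Subtract, and substitute $U=m\kappa-q$ and $\kappa-g=a+1$.
\end{proof}

\subsection{The estimate for irreducibility}
The case $t=0$ of the next proposition controls the singular locus of $X_d$. The cases $t>0$ will control the boundary of a compactification.

\begin{proposition}\label{EstimateA}
Suppose $n\ge3$ and $\Delta:=d-n\kappa\ge-2$. Then for every integer $t\ge0$,
\[ \dim X^{\rm ob}_{d-2t}+t\ <\ v(d)-(\Delta+3). \]
In particular, the left side is at most $v(d)-2$.
\end{proposition}

\begin{proof}
Let $E\in X_{d-2t}^{\rm ob}$, and put $\Phi=2(v(d)-t-\beta(E))$. We shall show that $\Phi>2\Delta+6$, apart from one exceptional case to be treated directly. Since $v(d)-v(d-2t)=2(n-1)t$, Lemma \ref{Main} gives
\begin{equation}\label{Phi}
\Phi\ \ge\ 2m(\Delta+m)+(m+1)(q+ma)+(4n-4m-6)t+R-\Lambda.
\end{equation}
Put $S_1:=S+2t=\Delta+q+n(a+1)$, and note that $S_1>q$. We shall twice use the identity
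\begin{equation}\label{identity}
m(\Delta+m-1)+2q\ =\ 2\Delta+6+(m-2)(\Delta+m+1)+2(q-2).
\end{equation}

\emph{Case 1: $m=n$.} Here $\Lambda=0$ and $2t=S_1$, so
\[ \Phi\ \ge\ (2n-3)(\Delta+n)+(n-2)(q+na)\ >\ 2\Delta+6. \]

\emph{Case 2: $m\le n-2$.} The term of \eqref{Phi} involving $t$ is nonnegative, and we drop it. Put $S'=\sum_l(c_l-a-g)_+$. As $g\ge2$, we have $S'\le Z-j$.

Suppose first that $S'\le m(a+1)-1$. Since $(a-y_i)_+\le\epsilon(\kappa-y_i)$, we have $\Lambda\le mS'+\epsilon jU$. By Lemma \ref{Constraints} (b),
\[ \Lambda-R\ \le\ mS'+\epsilon U\ \le\ m^2(a+1)-m+ma. \]
Therefore
\[ \Phi\ \ge\ 2m\Delta+(m+1)(m+q)\ =\ 2\Delta+6+(m-1)(2\Delta+m+4)+(m+1)(q-2). \]
This exceeds $2\Delta+6$, using \eqref{q} when $m=1$.

Suppose next that $S'>m(a+1)-1$, so that $j\ge1$. If $m=1$, Lemma \ref{Constraints} (a) gives $\sum(c_l-a)=Z+j\le U-1\le a+g$, whence $S'\le a$, a contradiction. So $m\ge2$. Both $Z$ and $2(Z-j)$ now exceed $m(a+1)$, so $R>(n-m-1)m(a+1)$. Moreover $\Lambda\le mS_1-q$ by Lemma \ref{Constraints} (c). Substituting in \eqref{Phi}, we obtain $\Phi>m(\Delta+m-1)+2q$, and \eqref{identity} applies.

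\emph{Case 3: $m=n-1$.} By Lemma \ref{Constraints} (c),
\[ 2t+\Lambda\ \le\ S_1-S+\sum_i(S-y_i)_+. \]
The right side is a convex function of $S\in[0,S_1]$. Its values at the two ends are $S_1$ and $mS_1-q$, and the latter is strictly larger. Thus $2t+\Lambda\le mS_1-q$, strictly if $t>0$. Now \eqref{Phi} gives $\Phi\ge m(\Delta+m-1)+2q$, strictly if $t>0$. By \eqref{identity}, we are done unless $n=3$, $m=2$, $q=2$ and $t=0$.

\emph{The exceptional case.} Here $Q$ is a line bundle and $S=S_1\ge3a+3$. The rank two orthogonal bundle $F^\perp/F$ splits as $Q\oplus Q^\vee$, with $\ndeg Q^\vee=g+S>a+2$. So $W$ has rank three. The slopes $2g+S-y_i$ of $F^*\otimes Q^\vee$ exceed $2g$. From the sequence
\[ 0\to F^*\otimes Q^\vee\to T_E\to\det F^*\otimes L\to0 \]
we see that $h^1(\det F^*\otimes L)\neq0$. This line bundle has degree $2g-q=2g-2$, so it is $K_C$.

Consequently, for fixed $W$ the subbundle $F$ is determined by a point of $\pp H^0(\wedge^2W\otimes K_C\otimes L^{-1})$, a space of dimension $h^1(T_W)-1$. In turn $F$ determines $E$. The subbundles $W$ of given degree and given $h^0(T_W)$ form a family of dimension at most $h^0(T_W)$. The slopes of $T_W$ lie in $[-2a,2g]$, so by Lemma \ref{Clifford} the exceptional $E$ form a set of dimension at most
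\[ 3(g+1+2a)-1\ =\ v(d)-(2\Delta+7)\ <\ v(d)-(\Delta+3).\qedhere \]
\end{proof}

\subsection{The estimate for the boundary}

\begin{proposition}\label{EstimateB}
Let $n\ge2$ and $d_1:=n(n-1)g+n(2n-3)a$. Then for all $d'$,
\[ \dim X^{\rm ob}_{d'}\ \le\ v(d')+\tfrac12(d_1-d'). \]
\end{proposition}

\begin{proof}
In Lemma \ref{Main}, use $R\ge0$, $\Lambda\le mS$ and $d'=S-q+ng$. This gives
\[ d'+2(\beta(E)-v(d'))\ \le\ ng-(m-1)S+(m-2)q+2m(n-m)+m(2n-m-1)a. \]
If $m=1$, then $q\ge2$ shows that the right side is at most $ng+2(n-2)+(2n-2)a\le d_1$. If $m\ge2$, then $S\ge0$ and $q\le m(a+g)$ show that it is at most
\[ d_1-(n-m)\big((n+m-2)g-2m+(2n-3)a\big)\ \le\ d_1.\qedhere \]
\end{proof}

\section{Limits of isotropic subbundles}\label{Limits}

In this section the rank $r\ge3$ may have either parity, and $n=\lceil r/2\rceil$.

For a maximal rank isotropic subbundle $\bE\subset V$, let $\cT^{2t}(\bE)$ be the set of its subsheaves of type $\cT$ and colength $2t$. This is an irreducible closed subset of the Quot scheme, and
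\begin{equation}\label{dimT}
\dim\cT^{2t}(\bE)\ =\ (2n-3)t.
\end{equation}
For $r$ even this is \cite[Lemma 5.3]{CCH2}, and the general quotient $\bE/E$ is $\cO_D\otimes\cc^2$ with $D$ reduced. For $r$ odd, $\cT^{2t}(\bE)$ is the image of the tower of projective bundles over $C^t$ parameterizing successive elementary transformations at $x_1,x_1,\dots,x_t,x_t$. The general quotient is $\cO_{2D}$ with $D$ reduced. So the map from the tower is generically finite, and the dimension is $t+2t(n-2)$.

Let $\fB$ be the smooth algebraic stack of $L$-valued orthogonal bundles of rank $r$, equipped with a choice of component $\delta$ if $r$ is even. By a \textsl{chart} we mean a smooth morphism $B\to\fB$ from a smooth connected variety. Let $\cV$ be the associated family, and $\cX_d\to B$ the relative scheme of maximal rank isotropic subbundles with $\ndeg E=-d$, in the chosen component if $r$ is even. The normal bundle $T_E$ is a quotient of $\mathfrak{so}(\cV_b)$, so the composition
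\[ T_bB\ \to\ H^1(\mathfrak{so}(\cV_b))\ \to\ H^1(T_E) \]
is surjective. Hence $\cX_d$ is smooth of pure dimension $\dim B+\chi(T_E)$. Let $\cQ_d$ be its closure in the relative Quot scheme.

\begin{proposition}\label{Closure}
The fiber of $\cQ_d$ over $b$ consists precisely of the maximal rank isotropic subsheaves $E\subset\cV_b$ of type $\cT$ with $\ndeg E=-d$, whose saturations lie in the chosen component if $r$ is even.
\end{proposition}

\begin{proof}
For necessity we use a local form of the argument of \cite[Proposition 5.6]{CCH2}. Let $E_s\subset V_s$ be a family over a disk, saturated for $s\ne0$. Fix $x\in C$ and trivialize the family of orthogonal bundles analytically near $(x,0)$. Choose a constant maximal isotropic subspace $\Pi$ such that $\bE_0|_x\to\Pi^*$ is bijective. Over a small neighborhood of $x$, the cokernels $\tau_s$ of $E_s\to\Pi^*\otimes\cO$ form a flat family of sheaves of finite length, and $\tau_0\cong(\bE_0/E_0)_x$.

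Suppose $r$ is odd. On the orthogonal Grassmannian, the determinant of the map from the tautological bundle to $\Pi^*$ is the square of a spinor coordinate. So $\tau_s$ has even length for $s\neq0$, and hence for $s=0$.

Suppose $r$ is even. Adding a hyperbolic plane if $n$ is odd, with one isotropic line adjoined to $E_s$ and the other to $\Pi$, we may assume that $E_s$ and $\Pi$ belong to the same family. For $s\ne0$ they then locally have a common isotropic complement, so $\tau_s$ is locally the cokernel of an alternating matrix. Such a cokernel is a sum of modules $(\cO/z^p)^{\oplus2}$, and so has a filtration with quotients of the form $\cO_y\otimes\cc^2$. The existence of such a filtration is a closed condition, so $\tau_0$ has one too.

For sufficiency, put $V=\cV_b$. We may assume $E$ is general in $\cT^{2t}(\bE)$. Near each $x\in D$ take a local parameter $z$ and a frame of $V$ consisting of hyperbolic pairs $e_i,f_i$, together with an orthogonal unit vector $h$ if $r$ is odd, such that the $e_i$ span $\bE$ and
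\[ E=\langle ze_1,ze_2,e_3,\dots\rangle\quad(r\text{ even}),\qquad E=\langle z^2e_1,e_2,\dots\rangle\quad(r\text{ odd}). \]
Define a skew endomorphism $\nu$ by $e_1\mapsto f_2$, $e_2\mapsto-f_1$ in the even case, and by $e_1\mapsto h$, $h\mapsto-f_1$ in the odd case, all other frame vectors going to zero. Let $V_s$ be the orthogonal bundle obtained from $V$ by replacing the stalk $V_x$ with the lattice $\exp(-s\nu/z)V_x$, for each $x\in D$. The map $\exp(s\nu/z)$ takes $ze_1,ze_2$, respectively $z^2e_1$, to
\[ ze_1+sf_2,\quad ze_2-sf_1,\qquad\text{respectively}\qquad z^2e_1+szh-\tfrac12s^2f_1, \]
and fixes the other generators of $E$. So $E$ is a subsheaf of every $V_s$, and a subbundle for $s\ne0$. As $B\to\fB$ is smooth, the family $V_s$ lifts locally to an arc in $B$ through $b$.
\end{proof}

\section{Irreducibility in the even rank case}\label{EvenRank}

We return to rank $2n\ge4$, and fix $(V,\delta)$ and an admissible $d$.

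\subsection{The general member of a chart}
The next proof uses stable maps as a smooth compactification, as in \cite{Ca}, and a fixed point argument in the spirit of \cite{KP,Th}.

\begin{proposition}\label{General}
Let $B$ be a chart containing $(V,\delta)$, and suppose $d\ge ng$. Then $\cX_d$ is irreducible, and the general fiber of $\cX_d\to B$ is nonempty and irreducible.
\end{proposition}

\begin{proof}
Choose a line bundle $N$ with $\ndeg N\in\{g-\frac12,g\}$ and a point $x\in C$. Put $P=N(px)\oplus N^{\oplus(n-1)}$, where the integer $p\ge0$ is such that $\ndeg P=d$. Let $V_0=P\oplus P^\vee$, with the component $\delta_0$ containing $E_0=P^\vee$. The bundle $T_{E_0}=\wedge^2P\otimes L^{-1}$ is a sum of line bundles of degree $\ge2g-1$. So $E_0$ is unobstructed, and $\ndeg E_0=-d$. Let $B_0$ be a chart with a point $b_0$ representing $(V_0,\delta_0)$. We first treat the general fiber over $B_0$.

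Let $\cM\to B_0$ be the proper Deligne--Mumford stack of genus $g$ stable maps $f\colon C'\to\OG(\cV_b)_{\delta_0}$ which have degree one over $C$, and along which the tautological bundle has degree $\deg E_0$. Such a map consists of a section together with trees of rational curves in fibers. The stack of prestable genus $g$ curves $C'$ with a degree one map to $C$ is smooth, and $C'=C$ is a dense open point of it. The stack $\cM$ is smooth over this stack, because
\[ T_bB_0\ \to\ H^1(C,\mathfrak{so}(\cV_b))=H^1(C',\mathfrak{so}(\cV_b))\ \to\ H^1(C',f^*T_{\OG(\cV_b)/C}) \]
is surjective. So $\cM$ is smooth, and the sections are dense in it.

We claim that the fiber $\cM_{b_0}$ is connected. Let $\Gamma$ be the connected unipotent group of orthogonal automorphisms of $V_0$ which preserve the flag $N(px)\subset N(px)\oplus N\subset\dots\subset P$ and act trivially on its quotients. The line bundles attached to the positive roots are $\cO_C$, $\cO_C(px)$ and the summands of $T_{E_0}$, and all of them have nonzero sections. So on a general fiber of $V_0$, the group $\Gamma$ acts through a maximal unipotent subgroup of $\mathrm{SO}_{2n}$. Hence it fixes a unique section $E_\infty$ of $\OG(V_0)_{\delta_0}$.

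By Borel's fixed point theorem, each connected component of $\cM_{b_0}$ contains a map whose section is $E_\infty$. Move its trees along $C$, using local trivializations of the pair $(V_0,E_\infty)$, and take the stable limit as they approach $x$. We reach a map consisting of $E_\infty$ and at most one tree, attached over $x$, whose degree $t$ is determined by $d$. If $t=0$ this map is unique. Otherwise such maps are parameterized by a fiber of the evaluation map $\overline M_{0,1}(\mathbb S,t)\to\mathbb S$, where $\mathbb S$ is the spinor variety. This is a fiber bundle over a simply connected base, and its total space is connected by \cite{KP,Th}. So the fiber is connected, proving the claim.

Let $\cM\to B'\to B_0$ be the Stein factorization. Then $B'$ is normal and has a single point over $b_0$. As $E_0$ is unobstructed, $B'\to B_0$ has a local analytic section there. A normal variety is analytically irreducible, so $B'\to B_0$ is an isomorphism near $b_0$. Thus the general fiber of $\cM$ is nonempty and connected. It is also smooth, and the sections are dense in it. So the general fiber of $\cX_d$ over $B_0$ is nonempty and irreducible.

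To pass from $B_0$ to $B$, consider the stack $\fX_{d'}$ of orthogonal bundles with a rank $n$ isotropic subbundle $E$ satisfying $\ndeg E=-d'$. It is irreducible. Indeed, it is smooth over the irreducible stack of bundles $E$, and the fiber over $E$ is parameterized by the vector space $H^1(\wedge^2E\otimes L^{-1})$. For $d'\gg0$ with $d'-d$ even, both $(V,\delta)$ and $(V_0,\delta_0)$ have subsheaves of type $\cT$ and normalized degree $-d'$. By Proposition \ref{Closure}, both lie in the closure of the image of $\fX_{d'}$. Hence the images of $B$ and $B_0$ are open in the same irreducible component of $\fB$, which gives the statement on the general fiber.

Finally, the unobstructed points are dense in $\fX_d$, and therefore in $\cX_d$. So every component of $\cX_d$ dominates $B$, and there can be only one.
\end{proof}

\subsection{Proof of Theorem \ref{Even}}
We shall use Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2} in the following form. Let $A$ be a complete Noetherian local domain, and let $f_1,\dots,f_p$ lie in its maximal ideal, where $p\le\dim A-2$. If the zero set of the $f_i$ is the union of two proper closed subsets, then these intersect in dimension at least $\dim A-p-1$.

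By \S\,\ref{Prelim}, it suffices to prove that $X_d$ is nonempty and irreducible and has the properties in (c). Write $v=v(d)$.

\begin{proof}[Proof for $n\ge3$]
Choose a chart $B$ with a point $b$ representing $(V,\delta)$. The assignment $E\mapsto[\det E\to\wedge^n\cV]$ maps $\cQ_d$ to the relative Quot scheme of rank one subsheaves of $\wedge^n\cV$. It identifies $\cX_d$ with the open subset of the image consisting of subbundles. Let $\cY$ be the normalization of the image. By Proposition \ref{General}, this is a normal variety of dimension $\dim B+v$, projective over $B$ and containing $\cX_d$ as a dense open subset. By the same proposition and Zariski's connectedness theorem, the fiber $\cY_b$ is nonempty and connected. All its components have dimension at least $v$.

By Proposition \ref{Closure}, each point of $\cY_b\setminus X_d$ lies over a subsheaf $(\det\bE)(-2D)$ of $\wedge^nV$, where $D$ is effective of degree $t\ge1$ and $\bE\in X_{d-2t}$. The pairs $(\bE,D)$ with $\bE$ unobstructed form a family of dimension at most
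\[ v(d-2t)+t\ =\ v-(2n-3)t\ \le\ v-3. \]
Proposition \ref{EstimateA} bounds the dimension of the remaining pairs, and also that of $X_d^{\rm ob}$, by $v-2$. So $\cY_b$ has pure dimension $v$, and the complement in $\cY_b$ of the smooth open set $X_d\setminus X_d^{\rm ob}$ has dimension at most $v-2$.

Suppose $\cY_b$ is reducible. Let $Y_1$ be one component and $Y_2$ the union of the others. They meet at some point $y$, and $\dim(Y_1\cap Y_2)\le v-2$. But $\widehat\cO_{\cY,y}$ is a domain, since $\cY$ is normal, and $\cY_b$ is cut out in it by $\dim B$ equations. This contradicts Grothendieck's theorem. Hence $X_d$ is nonempty and irreducible of dimension $v$.

As a fiber of the expected dimension of a morphism of smooth varieties, $X_d$ is a local complete intersection. By Proposition \ref{EstimateA}, its singular locus has codimension greater than $\Delta+3\ge1$. So it is normal by Serre's criterion. If $\Delta\ge0$ the codimension is at least four, and $X_d$ is locally factorial by \cite[XI, 3.14]{SGA2}.
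\end{proof}

\begin{proof}[Proof for $n=2$]
Now $d>2a+2g$. The line bundle $T_E$ has degree $d$, so $X_d$ is smooth of dimension $v=d+1-g$ at each of its points. Write $\OG(V)_\delta=\pp A$ with $A$ of rank two. Then $X_d$ is the saturated locus in the Quot scheme $Y$ of line subsheaves $N\subset A$ with $\deg A-2\deg N=d$. As $\chi(N^{-1}\otimes A)>0$, the fibers of $Y$ over the Picard variety are nonempty projective spaces. So $Y$ is nonempty and connected.

Write $N=\overline N(-D)$ with $\overline N$ saturated and $\deg D=t$. Put $T=\overline N^{-1}\otimes A/\overline N$, a line bundle of degree $d-2t\ge-2a$. The obstruction space of $Y$ at $N$ is $H^1(T(D))$. If this is nonzero, then $D$ is contained in a divisor of $|K_C\otimes T^{-1}|$. By Lemma \ref{Clifford}, such points form a set of dimension at most
\[ \max\left(h^0(T)+h^1(T)-1\right)\ \le\ g+2a\ <\ v-1. \]
So $Y$ has the expected dimension $v$, and is a local complete intersection which is regular in codimension one. It is therefore normal and irreducible. The points with a given $t\ge1$ form a set of dimension at most
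\[ t+\psi(d-2t)\ \le\ \max\{v-t,\ 1+a+d/2\}\ <\ v. \]
Hence $X_d$ is dense in $Y$.
\end{proof}

\section{Odd rank, and the boundary in all ranks}\label{OddRank}

Suppose $V$ has rank $2n+1$. Then $\det V=L^n\otimes M$ with $M^2\cong L$, and $V^+:=V\perp M$ is orthogonal of rank $2n+2$ and determinant $L^{n+1}$. Intersection with $V$ identifies either component of $\OG(V^+)$ with the bundle of maximal isotropic subspaces of $V$. Corresponding sections are related by an exact sequence $0\to E\to E^+\to M\to0$; compare \cite[Lemma 8.1]{CCH2}. In particular $\ndeg E^+=\ndeg E$. So $\IQeo$ is isomorphic to the scheme $X_d$ of $V^+$, where $d=n\ell/2-e$. Note also that $\mu_{\min}(V^+)=\mu_{\min}(V)$.

\begin{proof}[Proof of Theorem \ref{Odd}]
The condition $e\equiv w(V)\bmod2$ says that $d$ is admissible. Apply Theorem \ref{Even} to $V^+$ in degree $e+\ell/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Boundary}]
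Put $n=\lceil r/2\rceil$, and let $d$ be the left side of \eqref{bound2}. By the above identification, the notation $X_d$, $v(d)$ and Proposition \ref{EstimateB} apply in both parities. The first statement is contained in Proposition \ref{Closure}.

For the converse, fix a component $\delta$ if $r$ is even. By Proposition \ref{Closure}, the locus of type $\cT$ is a fiber of $\cQ_d\to B$. So each of its irreducible components has dimension at least $v(d)$. Consider the points of colength $2t>0$ in their saturation. By \eqref{dimT}, they form a set of dimension at most $\dim X_{d-2t}+(2n-3)t$. By Proposition \ref{EstimateB}, this is at most
\[ \max\left\{v(d)-t,\ v(d)-\tfrac12(d-d_1)\right\}\ <\ v(d). \]
Only finitely many $t$ occur. Hence the subbundles are dense in every component.
\end{proof}

\section{Sharpness of the bounds}\label{Examples}

Throughout this section $L=\cO_C$, so $d=-e$. For a trivial bundle, the admissible values of $d$ are the even ones.

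\begin{lemma}\label{Hyperelliptic}
Let $\pi\colon C\to\pp^1$ be a double cover with involution $\iota$, and $V=\cO_C^{\oplus2n}$. Suppose $d=n(g+1)+\Delta$ is even. Let $1\le m\le n-2$ satisfy $m\equiv n\bmod2$ and $m(g+1)+\Delta\ge0$. Then
\[ X_d^{(m)}:=\{E\in X_d:\rank(E\cap\iota^*E)=m\} \]
is nonempty, of dimension at least $v(d)-\frac12(m-1)(m+\Delta)$.
\end{lemma}

\begin{proof}
Define an integer $p\ge0$ by $2p=m(g+1)+\Delta$. On $\pp^1$, embed
\[ A_1=\cO(-\lfloor p/2\rfloor)\oplus\cO(-\lceil p/2\rceil) \]
in $\cO^{\oplus2}\oplus\cO^{\oplus2}$ summand by summand, with quotient $A_1^*$. Then $\det A_1$ is an isotropic line subbundle of $\wedge^2\cO^{\oplus4}=\cO^{\oplus6}$, with $(\det A_1)^\perp/\det A_1\cong A_1\otimes A_1^*$. Adding a constant isotropic subspace of dimension $m-1$ in $\cO^{\oplus(2n-6)}$, we obtain an isotropic subbundle $F_0\subset\cO^{\oplus2n}$ of rank $m$ and degree $-p$. The bundle $F_0^\perp/F_0$ is an orthogonal sum of $(n-m)/2$ bundles $A\otimes A^*$, where each $A$ is balanced of rank two.

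Each such $A$ is $\pi_*M$ for a general line bundle $M$ of degree $\deg A+g+1$. The kernel $N$ of $\pi^*A\to M$ has degree $\deg A-g-1$, and $N\cap\iota^*N=0$. So $N\otimes\pi^*A^*$ is isotropic of degree $-2(g+1)$ and meets its conjugate in zero. Taking the sum, we get a maximal isotropic subbundle $Q\subset\pi^*(F_0^\perp/F_0)$ of degree $-(n-m)(g+1)$ with $Q\cap\iota^*Q=0$. Its preimage $E\subset V$ has degree $-d$, and $E\cap\iota^*E=\pi^*F_0$. After applying an element of $\mathrm O_{2n}$, we may assume $E$ lies in the chosen component.

The condition $Q\cap\iota^*Q=0$ is open on the scheme of pairs $(F_0,Q)$, and where it holds $E$ determines the pair. Each component of this scheme has dimension at least the sum of the Euler characteristics of the normal bundles of $F_0$ and of $Q$, namely
\[ (2n-m-1)p+\tbinom m2+2m(n-m)+\tbinom{n-m}2(g+3). \]
As $d=2p+(n-m)(g+1)$, this equals $v(d)-\frac12(m-1)(2p-mg)$, and $2p-mg=m+\Delta$.
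\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp}]
(a) By \S\,\ref{OddRank} we may assume $r=2n\ge8$. The value of $d$ in question is $n(g+1)+\Delta$, where $\Delta=-4$ if $n(g+1)$ is even and $\Delta=-3$ otherwise.

If $\Delta=-4$, apply Lemma \ref{Hyperelliptic} with $m=2$ or $m=3$, according to the parity of $n$. In both cases $\dim X_d\ge v(d)+1$.

If $\Delta=-3$, then $n$ is odd. The lemma with $m=3$ shows that the closed subset where $\rank(E\cap\iota^*E)\ge3$ has dimension at least $v(d)$. The lemma with $m=1$ shows that this subset is proper. So $X_d$ is not irreducible of dimension $v(d)$.

(b) Here $d=n(n-1)g$, with $n=\lceil r/2\rceil$. The scheme $X_d$ is empty or of pure dimension $v(d)$: this follows from Theorem \ref{Even} if $n\ge3$, and from $\deg T_E=2g$ if $n=2$. So the nonsaturated part of its closure has dimension less than $v(d)$. But by \eqref{dimT}, the subsheaves of type $\cT$ with constant saturation form a family of dimension
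\[ \tbinom n2+(2n-3)\tfrac d2\ =\ v(d). \]

(c) Let $N$ be a line bundle of degree $a\ge2g$. Put $P=N^{\oplus n}$, $V=P\oplus P^*$ and $d=na$, and take the component containing $P^*$. The condition $E\cap P=0$ defines a nonempty open subset of $X_d$. There $E\to P^*$ is an isomorphism for degree reasons, so $\det E\cong N^{-n}$ on the closure of this subset.

Let $\eta$ be a line bundle of degree zero with $\eta^2\not\cong\cO_C$, and put $F=\eta\oplus\cO_C$. As $F^*\otimes P$ is globally generated and $n\ge3$, a general map $F\to P$ is a vector bundle injection. Then $F\oplus(P/F)^*$ is a point of $X_d$ with determinant $\eta^2\otimes N^{-n}$. So $X_d$ is reducible.
\end{proof}

\begin{remark}
The strict inequality in ranks three and four is also needed. For the trivial bundle, $X_{2g}$ is then the space of morphisms $C\to\pp^1$ of degree $g$. This is empty if $C$ is hyperelliptic of odd genus.
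\end{remark}

\end{document}
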